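\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[british]{babel}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newenvironment{tfae}{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}{\end{enumerate}}
\newcommand{\defn}{\textbf}
\newcommand{\X}{\mathbb{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\up}{{\uparrow}}
\newcommand{\ERel}{\mathsf{ERel}}
\newcommand{\NSub}{\mathsf{NSub}}
\newcommand{\Set}{\mathsf{Set}}
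\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Cod}{Cod}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\EqFork}{EqFork}

\title[The $3^n$-Lemma in regular categories]{The $3^n$-Lemma in regular categories:\\ the Goursat axiom and $n-2$ distributivity equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18E08, 18E13, 18G50, 06C05, 08B10}
\keywords{$3\times3$-Lemma; higher extension; Goursat, normal category; modular lattice; congruence distributivity}

\begin{document}

\begin{abstract}
Simeu and Van der Linden showed that $n$ equivalence relations in an exact Mal'tsev category induce a $3^n$-diagram precisely when they satisfy an exponentially large family of distributivity equations. We find the optimal context for this result and the optimal number of equations.

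The denormalised $3^n$-Lemma holds in a regular category if and only if that category is Goursat. Its distributivity condition is equivalent to $n-2$ explicit lattice equations, and no smaller system of equations will do. Without the Goursat axiom, $3^n$-diagrams cannot be recognised by any equations between meets, joins and composites of the given relations.

We also characterise the $n$-cubic extensions in an arbitrary regular category, and the pointed $3^n$-diagrams in an arbitrary normal category.
\end{abstract}

\maketitle

\section{Overview}

A \emph{$3^n$-diagram} is an $n$-dimensional grid of side three in which every line is exact. In the pointed version the lines are short exact sequences. In the \emph{denormalised} version they are exact forks, as in Figure~\ref{fig} for $n=2$. Such a diagram is determined by its central object $X$ and the $n$ equivalence relations $R_i$ next to it, so the problem is to decide which tuples $(R_i)$ occur.

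\begin{figure}[h]
$\xymatrix@R=1.8em@C=2.6em{
\cdot \ar@<.8ex>[r]\ar@<-.8ex>[r]\ar@<.8ex>[d]\ar@<-.8ex>[d] & R_1 \ar[l]\ar[r]\ar@<.8ex>[d]\ar@<-.8ex>[d] & \cdot \ar@<.8ex>[d]\ar@<-.8ex>[d]\\
R_0 \ar[u]\ar@<.8ex>[r]\ar@<-.8ex>[r]\ar[d] & X \ar[l]\ar[u]\ar[r]\ar[d] & X/R_0 \ar[u]\ar[d]\\
\cdot \ar@<.8ex>[r]\ar@<-.8ex>[r] & X/R_1 \ar[l]\ar[r] & X/(R_0\vee R_1)}$
\caption{The shape of a $3^2$-diagram with centre $X$.}\label{fig}
\end{figure}

Simeu and Van der Linden~\cite{SVdL} solved this problem in exact Mal'tsev categories. There, $3^n$-diagrams are equivalent to $n$-cubic extensions, and $(R_i)$ occurs if and only if
\begin{equation}\label{eq:SV}
\Big(\bigwedge_{j\in J_0}R_j\Big)\wedge\bigvee_{i=1}^k\bigwedge_{j\in J_i}R_j=\bigvee_{i=1}^k\bigwedge_{j\in J_0\cup J_i}R_j
\end{equation}
for all pairwise disjoint sets of indices $J_0,\dots,J_k$. They deduce a pointed version in semi-abelian categories. Their article ends with the expectation that these results extend to wider contexts, starting with regular Goursat categories. This leads to the question:
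\begin{quote}
\emph{In which regular categories are the $3^n$-diagrams characterised by distributivity, and how many equations are needed to check it?}
\end{quote}

We answer both parts. In a Goursat category, $(R_i)$ occurs in a $3^n$-diagram if and only if the joins of the $R_i$ are effective and
\begin{equation}\label{eq:main}
\bigvee_{|I|=k}\ \bigwedge_{i\in I}R_i=\bigwedge_{|J|=n-k+1}\ \bigvee_{j\in J}R_j\qquad\text{for $k=2,\dots,n-1$}
\end{equation}
(Theorem~\ref{thm:goursat} and Corollary~\ref{cor:tuples}). This is optimal in three ways.
\begin{enumerate}
\item The number $n-2$ of equations cannot be lowered in any non-distributive modular lattice (Theorem~\ref{thm:lower}).
\item For each $n\geq2$, the sufficiency of distributivity characterises the Goursat categories among the regular ones (Theorem~\ref{thm:converse}).
\item In a general regular category, nothing in the calculus of relations on $X$ can replace~\eqref{eq:main}. We construct two triples of equivalence relations on finite sets which satisfy the same equations in meet, join and composition, and of which only one induces a $3^3$-diagram (Theorem~\ref{thm:nogo}).
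\end{enumerate}

Outside the Mal'tsev context, $3^n$-diagrams and $n$-cubic extensions differ, so the proof in~\cite{SVdL}, which passes through extensions, does not carry over. Extensions turn out to have a description valid in \emph{every} regular category: they correspond to distributive lattices of permuting equivalence relations (Theorem~\ref{thm:ext}). Pointed $3^n$-diagrams have a description valid in \emph{every} normal category (Theorem~\ref{thm:normal}).

Section~\ref{sec:intro} sets up the terminology, and Section~\ref{sec:lattices} contains the lattice theory. Cubic extensions are treated in Section~\ref{sec:ext}, the denormalised $3^n$-Lemma and its limits in Section~\ref{sec:goursat}, and the pointed lemma in Section~\ref{sec:normal}. Section~\ref{sec:final} collects final remarks.

\section{Introduction}\label{sec:intro}

We recall what is needed from the literature and fix notation. Throughout, $\X$ is a regular category and $[n]=\{0,\dots,n-1\}$. For $I\subseteq[n]$ we write $\bar I=[n]\setminus I$, and $I\cup k$ for $I\cup\{k\}$.

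\subsection{Relations}
Regular epimorphisms in $\X$ compose and are pullback-stable, and if $gf$ is one, then so is $g$. We use generalised elements, where ``there exists'' is understood up to precomposition with a regular epimorphism~\cite{Barr}.

Composition of relations is written as juxtaposition. The poset $\ERel(X)$ of equivalence relations on $X$ has finite meets, a bottom $\Delta$ and a top $\nabla$. If an equivalence relation is a composite of copies of $R$, $S\in\ERel(X)$ in which both occur, then it is their join. For a regular epimorphism $f\colon X\to Y$ with kernel pair $\Eq(f)$, and relations $S$ on $X$ and $T$ on $Y$, we have
\begin{equation}\label{eq:image}
f^{-1}f(S)=\Eq(f)\,S\,\Eq(f),\qquad ff^{-1}(T)=T.
\end{equation}

\begin{lemma}[{\cite[Theorem~5.2]{CKP}}]\label{lem:CKP}
Let $ur=vs=t$ be a commutative square of regular epimorphisms. The comparison $\langle r,s\rangle$ to the pullback of $u$ and $v$ is a regular epimorphism if and only if $\Eq(r)\Eq(s)=\Eq(t)=\Eq(s)\Eq(r)$.\qed
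\end{lemma}

\subsection{Goursat categories}\label{sub:goursat}
The category $\X$ is \defn{Mal'tsev} when $RS=SR$, and \defn{Goursat} when $RSR=SRS$, for all equivalence relations $R$, $S$ on the same object. We use two results of~\cite{CKP}. First, $\X$ is Goursat if and only if the image of any equivalence relation along a regular epimorphism is an equivalence relation. Second, in that case $\ERel(X)$ is a modular lattice with $R\vee S=RSR$.

By~\eqref{eq:image}, for a regular epimorphism $f\colon X\to Y$ in a Goursat category, $f^{-1}$ is an isomorphism from $\ERel(Y)$ to the interval $[\Eq(f),\nabla]$, and $f^{-1}f(S)=S\vee\Eq(f)$. In particular, $f(-)$ preserves joins.

The denormalised $3\times3$-Lemma was proved by Bourn~\cite{Bourn2003} in regular Mal'tsev categories and by Lack~\cite{Lack} in Goursat categories. Gran and Rodelo~\cite{GR} showed that it characterises the latter.

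\begin{definition}[Distributive tuple]
A tuple $(a_i)_{i\in[n]}$ in a poset $P$ is \defn{distributive} when it lies in a subset $D\subseteq P$ such that any two elements of $D$ have a meet and a join in $P$, these belong to $D$, and the lattice $D$ is distributive. The smallest such $D$ is the lattice \defn{generated} by the tuple. Whenever they exist, we write
\[
a^I=\bigwedge_{i\in I}a_i\qquad\text{and}\qquad a_J=\bigvee_{j\in J}a_j .
\]
Thus $a^\emptyset$ is the top of $P$ and $a_\emptyset$ is its bottom.
\end{definition}

\subsection{Cubes and cubic extensions}
An \defn{$n$-cube} $F$ is a functor $J\mapsto F_J$ from the poset of subsets of $[n]$ to $\X$. We write $X=F_\emptyset$, $f_J\colon X\to F_J$ and $R_i=\Eq(f_{\{i\}})$. We call $F$ a \defn{cube of quotients} when every $f_J$ is a regular epimorphism whose kernel pair is the join $R_J$, so that $F_J=X/R_J$. If moreover $(R_i)$ is distributive in $\ERel(X)$, then $F$ is a \defn{distributive cube}. In an exact Mal'tsev category, the cubes of quotients are the $n$-fold regular epimorphisms of~\cite{SVdL}.

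The cube $F$ is an \defn{$n$-cubic extension} when the morphism
\[
F_J\to\lim_{K\supsetneq J}F_K
\]
is a regular epimorphism for each $J\subsetneq[n]$. This is equivalent to the usual inductive definition~\cite{EGVdL}; see~\cite{EGoeVdL,RVdL}.

\subsection{Denormalised $3^n$-diagrams}\label{sub:forks}
A \defn{fork} is a reflexive graph together with an arrow coequalising it. It is \defn{exact} when the arrow is a regular epimorphism and the graph is its kernel pair. An \defn{$n$-fork} is a fork in the category of $(n-1)$-forks. Its objects $E_{I,J}$ are indexed by the pairs of disjoint subsets of $[n]$, and its \defn{lines} are the forks
\[
E_{I\cup k,J}\rightrightarrows E_{I,J}\to E_{I,J\cup k},\qquad k\notin I\cup J.
\]
It is a \defn{$3^n$-diagram} when all lines are exact. Its underlying cube is $J\mapsto E_{\emptyset,J}$.

From a cube $F$ we get an $n$-fork $E=\EqFork^n(F)$ by taking kernel pairs in all directions. An element of $E_{I,J}$ is a family $(x_s)_{s\in\{0,1\}^I}$ of elements of $F_J$ such that $x_s$ and $x_t$ have the same image in $F_{J\cup i}$ whenever $s$ and $t$ differ only at $i$. When $|I|=2$ we call it a \defn{square} in $F_J$.

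In every line of $E$ the graph is the kernel pair of the arrow, and every $3^n$-diagram is isomorphic to $\EqFork^n$ of its underlying cube. We say that $F$ \defn{induces a $3^n$-diagram} when $\EqFork^n(F)$ is one. A tuple $(R_i)$ induces a $3^n$-diagram when it is the tuple of kernel pairs of such a cube.

Each $k\in[n]$ gives three $(n-1)$-cubes, indexed by $J\subseteq[n]\setminus\{k\}$:
\[
(\Dom_kF)_J=F_J,\qquad(\Cod_kF)_J=F_{J\cup k},\qquad(\Eq_kF)_J=\Eq(F_J\to F_{J\cup k}).
\]

\begin{lemma}\label{lem:lift}
Let $F$ be an $n$-cube in a regular category and $E=\EqFork^n(F)$.
\begin{enumerate}
\item $F$ induces a $3^n$-diagram if and only if $E_{I,\emptyset}\to E_{I,J}$ is a regular epimorphism for all disjoint $I$ and $J$.
\item In that case, $F$ is a cube of quotients.
\item If $n\geq2$, then $F$ induces a $3^n$-diagram if and only if $\Dom_kF$, $\Cod_kF$ and $\Eq_kF$ induce $3^{n-1}$-diagrams for every $k$.
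\end{enumerate}
\end{lemma}
\begin{proof}
A line of $E$ is exact when $E_{I,J}\to E_{I,J\cup k}$ is a regular epimorphism. So (1) follows by composition and cancellation.

For (2), the case $I=\emptyset$ of (1) shows that $f_J$ is a regular epimorphism. The case $I=\{i\}$ says that $f_J(R_i)=\Eq(F_J\to F_{J\cup i})$. Taking inverse images along $f_J$ gives $\Eq(f_{J\cup i})=\Eq(f_J)R_i\Eq(f_J)$, which is therefore $\Eq(f_J)\vee R_i$. Now use induction on $|J|$.

For (3), since limits commute, the three hyperplanes of $E$ perpendicular to direction $k$ are $\EqFork^{n-1}$ of the three given cubes. As $n\geq2$, each line lies in some hyperplane.
\end{proof}

\section{Distributivity in modular lattices}\label{sec:lattices}

Here we determine how many equations are needed to express that a tuple in a modular lattice is distributive. We may assume that the lattice has a top $1$ and a bottom $0$, since these can be adjoined. For any tuple $(a_i)_{i\in[n]}$,
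\begin{equation}\label{eq:basic}
a^I\leq a_{\bar H}\qquad\text{whenever $I\not\subseteq H$,}
\end{equation}
because then $I$ and $\bar H$ share an index. An \defn{up-set} is a set $U$ of subsets of $[n]$ which is closed under supersets. We put
\[
\sigma(U)=\bigvee_{I\in U}a^I\qquad\text{and}\qquad\tau(U)=\bigwedge_{I\notin U}a_{\bar I}.
\]
By~\eqref{eq:basic}, $a^I\leq\tau(U)$ for all $I\in U$. For $U=\{I:|I|\geq k\}$ we obtain
\[
\sigma_k=\bigvee_{|I|=k}a^I\qquad\text{and}\qquad\tau_k=\bigwedge_{|J|=n-k+1}a_J .
\]
The equalities $\sigma_1=\tau_1$ and $\sigma_n=\tau_n$ always hold.

\begin{lemma}\label{lem:normalform}
Let $(a_i)$ be a tuple in a poset with finite meets, such that all joins $a_J$ exist. Suppose that for each up-set $U$, the element $\tau(U)$ is the join of the $a^I$ with $I\in U$. Then $(a_i)$ is distributive.
\end{lemma}
\begin{proof}
We have $\tau(U\cap V)=\tau(U)\wedge\tau(V)$ by definition, and $\tau(U\cup V)=\tau(U)\vee\tau(V)$ by assumption. The up-sets form a distributive lattice, hence so does the image of $\tau$. It contains $a_i=\tau(\{I:i\in I\})$.
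\end{proof}

\begin{theorem}[$n-2$ equations suffice]\label{thm:upper}
For a tuple $(a_i)_{i\in[n]}$ in a modular lattice, the following conditions are equivalent:
\begin{tfae}
\item $(a_i)$ is distributive;
\item $a^I\wedge a_{\bar I}=\bigvee_{j\notin I}a^{I\cup j}$ whenever $\emptyset\neq I\subsetneq[n]$;
\item $\sigma_k=\tau_k$ for $k=2,\dots,n-1$.
\end{tfae}
\end{theorem}
\begin{proof}
The identities in (ii) and (iii) hold in the two-element lattice, where both $\sigma_k$ and $\tau_k$ say that at least $k$ of the $a_i$ equal $1$. Hence they hold in every distributive lattice, and (i) implies (ii) and (iii).

Next we show that each of (ii) and (iii) implies
\begin{equation}\label{eq:step}
a^I\wedge a_{\bar I}\leq\bigvee_{|H|>|I|}a^H\qquad\text{for all $I\subseteq[n]$.}
\end{equation}
This is trivial for $I=\emptyset$ and $I=[n]$, and it clearly follows from (ii) otherwise. Assume (iii), and let $|I|=k-1$ with $2\leq k\leq n$. By~\eqref{eq:basic}, $a^I\leq a_{\bar H}$ for every $H\neq I$ of size $k-1$. Hence $a^I\wedge a_{\bar I}\leq\tau_k=\sigma_k$, which gives~\eqref{eq:step}.

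It remains to deduce (i) from~\eqref{eq:step}. List the subsets of $[n]$ as $I_1,\dots,I_{2^n}$, in order of non-increasing size, and put $c_t=\bigvee_{s\leq t}a^{I_s}$. Then $c_0=0$ and $c_{2^n}=1$. Fix an up-set $U$. We prove by induction on $t$ that
\[
\tau(U)\wedge c_t\leq\sigma(U).
\]
This is clear for $t=0$. Let $t\geq1$ and $I=I_t$.

If $I\in U$, then $a^I\leq\sigma(U)\leq\tau(U)$. By modularity,
\[
\tau(U)\wedge c_t=(\tau(U)\wedge c_{t-1})\vee a^I\leq\sigma(U).
\]
If $I\notin U$, then $\tau(U)\leq a_{\bar I}$. No $I_s$ with $s<t$ is contained in $I$, so $c_{t-1}\leq a_{\bar I}$ by~\eqref{eq:basic}. Modularity and~\eqref{eq:step} give
\[
a_{\bar I}\wedge c_t=c_{t-1}\vee(a_{\bar I}\wedge a^I)=c_{t-1}.
\]
Hence $\tau(U)\wedge c_t\leq\tau(U)\wedge c_{t-1}\leq\sigma(U)$.

For $t=2^n$ we find $\tau(U)=\sigma(U)$, and Lemma~\ref{lem:normalform} applies.
\end{proof}

\begin{remark}
The equations~\eqref{eq:SV} follow from (i) and include those of (ii). So the condition of~\cite{SVdL} is distributivity in our sense.

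The equivalence of (i) and (ii) is a variant of J\'onsson's criterion~\cite{Jonsson}; see also~\cite{Kolibiar}. The recursive criterion of Musti and Buttafuoco~\cite{MB}, presented in~\cite[Chapter~1]{PP}, imposes $m-2$ equations on each subtuple of size $m\geq3$. Both use exponentially many equations. The terms $\sigma_k$ and $\tau_k$ are the familiar order statistics of a distributive lattice (see~\cite{Pinelis}), and for $n=3$ condition (iii) is the classical median criterion~\cite{Birkhoff}. We know of no earlier source for the sufficiency of (iii) for general $n$, or for the next result.
\end{remark}

\begin{theorem}[$n-2$ equations are needed]\label{thm:lower}
Let $L$ be a modular lattice which is not distributive, and let $n\geq3$. Let $p_\lambda=q_\lambda$, $1\leq\lambda\leq m$, be equations between lattice terms in $n$ variables. If their common solutions in $L$ are precisely the distributive $n$-tuples, then $m\geq n-2$.
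\end{theorem}
\begin{proof}
The lattice $L$ contains a diamond $M_3=\{0,u,v,w,1\}$ as a sublattice~\cite{Birkhoff}, and we work inside it. Let $\chi_I$ be the tuple which is $1$ on $I$ and $0$ elsewhere. Induction on a term $p$ shows that, for any tuple $a$,
\begin{equation}\label{eq:term}
p(\chi_I)=1\ \Rightarrow\ p(a)\geq a^I,\qquad\qquad p(\chi_I)=0\ \Rightarrow\ p(a)\leq a_{\bar I}.
\end{equation}
Since $\chi_I$ is distributive, $p_\lambda(\chi_I)=q_\lambda(\chi_I)$ for all $\lambda$. Let $T(I)$ be the set of those $\lambda$ for which this value is $1$. Then $T(I)$ increases with $I$. We abbreviate $A\cup\{i,j\}$ to $Aij$, and so on.

\emph{Claim.} For $A\subseteq[n]$ and distinct $i$, $j$, $k\notin A$, some $\lambda$ lies in at most one of $T(Ai)$, $T(Aj)$, $T(Ak)$, and in at least two of $T(Aij)$, $T(Aik)$, $T(Ajk)$.

Indeed, let $a$ be the tuple which is $1$ on $A$, takes the values $u$, $v$, $w$ at $i$, $j$, $k$, and is $0$ elsewhere. It is not distributive, so $p_\lambda(a)\neq q_\lambda(a)$ for some $\lambda$. If $\lambda$ were in both $T(Ai)$ and $T(Aj)$, then by~\eqref{eq:term} both sides would be at least $u\vee v=1$. If $\lambda$ were in neither $T(Aij)$ nor $T(Aik)$, then both sides would be at most $w\wedge v=0$. The Claim follows by symmetry in $i$, $j$, $k$.

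For $r=0,\dots,n-2$, we now find a set $A$ of size $r$ and distinct $i$, $j\notin A$ with
\[
|T(Ai)\cap T(Aj)|\geq r.
\]
For $r=0$ any choice works. Suppose $A$, $i$, $j$ have been found for some $r\leq n-3$. Choose $k\notin Aij$, and take $\lambda$ as in the Claim. Two pairs in $\{i,j,k\}$ always share an index. So we may write $\{i,j,k\}=\{h,i',j'\}$ in such a way that
\[
\lambda\in T(Ahi')\cap T(Ahj').
\]
Each of the pairs $\{h,i'\}$ and $\{h,j'\}$ contains $i$ or $j$. Hence this intersection also contains $T(Ai)\cap T(Aj)$, to which $\lambda$ does not belong. Thus $Ah$, $i'$, $j'$ work for $r+1$. The case $r=n-2$ gives $m\geq n-2$.
\end{proof}

\section{Higher extensions in regular categories}\label{sec:ext}

The following result needs neither exactness nor the Mal'tsev axiom. Permutability appears instead as a condition on the given cube.

\begin{theorem}[Cubic extensions]\label{thm:ext}
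For an $n$-cube $F$ in a regular category, the following conditions are equivalent:
\begin{tfae}
\item $F$ is an $n$-cubic extension;
\item $F$ is distributive, and $ST=TS$ for all $S$, $T$ in the lattice generated by $(R_i)$.
\end{tfae}
\end{theorem}
\begin{proof}
In this proof all up-sets are non-empty, so they all contain $[n]$. Write $\up J=\{K:K\supseteq J\}$. For an up-set $U$, let $F(U)=\lim_{J\in U}F_J$, let $f(U)\colon X\to F(U)$ be the induced morphism, and put
\[
\rho(U)=\Eq(f(U))=\bigwedge_{J\in U}\Eq(f_J).
\]
Then $f(\up J)=f_J$. A compatible family on $U\cup V$ is a pair of compatible families on $U$ and on $V$ which agree on $U\cap V$. Hence
\begin{equation}\label{eq:pb}
F(U\cup V)=F(U)\times_{F(U\cap V)}F(V).
\end{equation}

Assume (i). Let $J\neq[n]$ be minimal in $U$. Applying~\eqref{eq:pb} to $\up J$ and $U\setminus\{J\}$ shows that $F(U)\to F(U\setminus\{J\})$ is a pullback of $F_J\to\lim_{K\supsetneq J}F_K$, hence a regular epimorphism. Every up-set is obtained from $\up\emptyset$ by successively removing minimal elements. So every $f(U)$ is a regular epimorphism. Lemma~\ref{lem:CKP} and~\eqref{eq:pb} now give
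\[
\rho(U)\rho(V)=\rho(U\cap V)=\rho(V)\rho(U),\qquad\rho(U)\wedge\rho(V)=\rho(U\cup V).
\]
Thus the image of $\rho$ is a distributive lattice of permuting equivalence relations. It contains $R_i=\rho(\up\{i\})$. Since $\up J=\bigcap_{j\in J}\up\{j\}$, we also have $\Eq(f_J)=R_J$. This proves (ii).

Assume (ii). By permutability and distributivity, for all up-sets $V$ and $W$,
\[
\rho(V)\rho(W)=\rho(V)\vee\rho(W)=\bigwedge_{J\in V,\,K\in W}R_{J\cup K}=\rho(V\cap W).
\]
We show by induction on $|U|$ that $f(U)$ is a regular epimorphism. If $U=\up J$, this is part of the hypothesis. Otherwise, choose a minimal $J\in U$ and put $V=\up J$, $W=U\setminus\{J\}$. Then $V$, $W$ and $V\cap W$ are smaller than $U=V\cup W$. So $X$, $F(V)$, $F(W)$ and $F(V\cap W)$ form a square of regular epimorphisms, and Lemma~\ref{lem:CKP} with~\eqref{eq:pb} completes the induction.

Finally, for $U=\up J\setminus\{J\}$, the regular epimorphism $f(U)$ factors through $F_J\to\lim_{K\supsetneq J}F_K$. This proves (i).
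\end{proof}

\begin{remark}
The implication from (ii) to (i) is a Chinese Remainder Theorem, and its proof follows the classical pattern; see~\cite{Draskovicova,Cornish} for congruences of algebras. Hoefnagel~\cite{Hoefnagel} and Gran~\cite{Gran2026} characterise the regular categories in which \emph{all} tuples satisfy such a theorem. Theorem~\ref{thm:ext} concerns a single tuple, in a category on which nothing further is assumed.
\end{remark}

\begin{example}
It is not enough that the $R_i$ themselves permute. On the set $X=\{0,1\}^3\setminus\{(1,1,1)\}$, the kernel pairs of the three projections satisfy $R_iR_j=\nabla$ for $i\neq j$, and they generate an eight-element Boolean lattice. The cube of quotients is not an extension, because $X\to\{0,1\}^3$ is not surjective.
\end{example}

\section{The denormalised \texorpdfstring{$3^n$}{3n}-Lemma in Goursat categories}\label{sec:goursat}

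The main goal of this section is the following result.

\begin{theorem}[Denormalised $3^n$-Lemma]\label{thm:goursat}
For an $n$-cube $F$ in a Goursat category, the following conditions are equivalent:
\begin{tfae}
\item $F$ induces a $3^n$-diagram;
\item $F$ is distributive;
\item $F$ is a cube of quotients and $(R_i)$ satisfies the equations~\eqref{eq:main}.
\end{tfae}
\end{theorem}

Let $R$ be an equivalence relation on $X$, with projections $p_1$, $p_2\colon R\to X$. For $S\in\ERel(X)$ we put
\[
R\sq S=p_1^{-1}(S)\wedge p_2^{-1}(S)\in\ERel(R).
\]
It relates $(x,y)$ to $(x',y')$ when $xSx'$ and $ySy'$. The map $R\sq(-)$ preserves finite meets. As in~\cite{SVdL}, we transport the tuple along this map and use induction, so we must know when it preserves joins.

In exact Mal'tsev categories, the case $m=2$ of the next proposition is proved in~\cite{SVdL} by means of $3$-cubic extensions. We use modularity instead. The second half of the proof is an instance of Gumm's Shifting Lemma~\cite{Gumm}.

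\begin{proposition}\label{prop:key}
In a Goursat category, let $R$, $S_1,\dots,S_m$ be equivalence relations on $X$ and $S=\bigvee_jS_j$. Then
\[
R\wedge S=\bigvee_j(R\wedge S_j)\qquad\text{if and only if}\qquad R\sq S=\bigvee_j(R\sq S_j).
\]
\end{proposition}
\begin{proof}
Put $W=\bigvee_j(R\wedge S_j)\leq R\wedge S$ and $\Theta=\bigvee_j(R\sq S_j)\leq R\sq S$. Write $\eta_i=\Eq(p_i)$, so that $\eta_1\wedge\eta_2=\Delta$. For every $T\in\ERel(X)$,
\begin{equation}\label{eq:proj}
p_1(R\sq T)=T\qquad\text{and}\qquad p_2\big(\eta_1\wedge(R\sq T)\big)=R\wedge T.
\end{equation}
In both cases the inclusion $\leq$ is immediate. For the converse, lift $(x,x')\in T$ to $((x,x),(x',x'))$, and lift $(y,y')\in R\wedge T$ to $((y,y),(y,y'))$.

Suppose that $W=R\wedge S$, and consider
\[
\alpha=\bigvee_j\big(\eta_1\wedge(R\sq S_j)\big)\ \leq\ \beta=\eta_1\wedge(R\sq S).
\]
Images along $p_1$ and $p_2$ preserve joins (Subsection~\ref{sub:goursat}). So~\eqref{eq:proj} gives $p_2(\alpha)=W=p_2(\beta)$, whence $\alpha\vee\eta_2=\beta\vee\eta_2$. By modularity,
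\[
\beta=\beta\wedge(\alpha\vee\eta_2)=\alpha\vee(\beta\wedge\eta_2)=\alpha\leq\Theta.
\]
Likewise $p_1(\Theta)=S=p_1(R\sq S)$, whence $\Theta\vee\eta_1=(R\sq S)\vee\eta_1$. Using modularity again,
\[
R\sq S=(R\sq S)\wedge(\Theta\vee\eta_1)=\Theta\vee\beta=\Theta.
\]

Conversely, suppose that $\Theta=R\sq S$. If $R\sq S_j$ relates $(x,y)$ to $(x',y')$ and $xWy$, then $(x',y')$ lies in
\[
R\wedge(S_j\vee W)=(R\wedge S_j)\vee W=W,
\]
where the first equality holds because $W\leq R$. Since $\Theta$ is a finite composite of the relations $R\sq S_j$, it too relates elements of $W$ only to elements of $W$. Now let $(x,y)\in R\wedge S$. Then $R\sq S=\Theta$ relates $(x,x)\in W$ to $(x,y)$, so $xWy$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goursat}]
Conditions (ii) and (iii) are equivalent by Theorem~\ref{thm:upper}. We prove that (i) and (ii) are equivalent by induction on $n$. For $n=1$, both say that the only arrow of $F$ is a regular epimorphism.

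Let $n\geq2$. By Lemma~\ref{lem:lift}(2), either condition makes $F$ a cube of quotients, so we assume that it is one. For $k\notin J$ we have $f_J^{-1}\Eq(F_J\to F_{J\cup k})=R_J\vee R_k$. Hence
\[
\Eq(F_J\to F_{J\cup k})=f_J(R_k).
\]
So the morphism $R_k\to(\Eq_kF)_J$ is a regular epimorphism, and its kernel pair is $R_k\sq R_J$. In the same way, writing $f_k=f_{\{k\}}$, the regular epimorphism $F_{\{k\}}\to(\Cod_kF)_J$ has kernel pair $f_k(R_J)$.

Assume (ii), let $D$ be the lattice generated by $(R_i)$, and fix $k$. By Proposition~\ref{prop:key}, the restriction of $R_k\sq(-)$ to $D$ is a lattice homomorphism. So is the restriction of $f_k(-)$, because $f_k^{-1}$ is a lattice embedding and $f_k^{-1}f_k(S)=S\vee R_k$ is a homomorphism on $D$. It follows that $\Eq_kF$ and $\Cod_kF$ are distributive cubes, and clearly $\Dom_kF$ is one. The induction hypothesis and Lemma~\ref{lem:lift}(3) give (i).

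Assume (i). We check condition (ii) of Theorem~\ref{thm:upper}. Let $\emptyset\neq I\subsetneq[n]$, choose $k\in I$, and put $H=I\setminus\{k\}$ and $J=\bar I$. By Lemma~\ref{lem:lift}(3) and the induction hypothesis, $\Dom_kF$ and $\Eq_kF$ are distributive cubes. The first fact gives
\[
S:=R^H\wedge R_J=\bigvee_{j\in J}R^{H\cup j}.
\]
The second says that the tuple $(R_k\sq R_i)_{i\neq k}$ is distributive and that $R_k\sq R_J=\bigvee_{j\in J}(R_k\sq R_j)$. Therefore
\[
R_k\sq S=\bigwedge_{h\in H}(R_k\sq R_h)\wedge\bigvee_{j\in J}(R_k\sq R_j)=\bigvee_{j\in J}\big(R_k\sq R^{H\cup j}\big).
\]
By Proposition~\ref{prop:key}, $R_k\wedge S=\bigvee_{j\in J}(R_k\wedge R^{H\cup j})$. This is the required equality $R^I\wedge R_{\bar I}=\bigvee_{j\notin I}R^{I\cup j}$.
\end{proof}

\begin{corollary}\label{cor:tuples}
In a Goursat category, a tuple $(R_i)_{i\in[n]}$ of equivalence relations on $X$ induces a $3^n$-diagram if and only if all joins $R_J$ are effective and~\eqref{eq:main} holds. The diagram is then unique up to isomorphism.

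If the category is exact and $\ERel(X)$ is not distributive, then these tuples cannot be characterised by fewer than $n-2$ lattice equations.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:lift}(2), the underlying cube must be $J\mapsto X/R_J$. Now apply Theorems~\ref{thm:goursat} and~\ref{thm:lower}.
\end{proof}

\begin{remark}
In a regular Mal'tsev category, Theorem~\ref{thm:ext} shows that the conditions of Theorem~\ref{thm:goursat} are also equivalent to $F$ being an $n$-cubic extension. This recovers the denormalised results of~\cite{SVdL}, without exactness.

In an exact Goursat category which is not Mal'tsev, such as the variety of implication algebras~\cite{Mitschke}, that further equivalence fails for every $n\geq2$. Two non-permuting relations, together with $n-2$ copies of $\Delta$, induce a $3^n$-diagram whose cube is not an extension.
\end{remark}

We turn to the limits of Theorem~\ref{thm:goursat}. The next proof adapts the argument of Gran and Rodelo~\cite{GR} for the $3\times3$-Lemma.

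\begin{theorem}[The Goursat axiom is necessary]\label{thm:converse}
Let $n\geq2$. A regular category is Goursat if and only if every distributive $n$-cube in it induces a $3^n$-diagram.
\end{theorem}
\begin{proof}
One direction is part of Theorem~\ref{thm:goursat}. For the other, let $f\colon A\to B$ be a regular epimorphism and $S\in\ERel(A)$. The image $T=f(S)$ is reflexive and symmetric, and we must prove that it is transitive.

Let $g\colon S\to T$ be the induced regular epimorphism, and let $s_1\colon S\to A$ and $t_1\colon T\to B$ be the first projections. Then $fs_1=t_1g$ is a square of regular epimorphisms. Put $R_0=\Eq(s_1)$ and $R_1=\Eq(g)$. If $(x,y)$, $(x',y')\in S$ and $f(x)=f(x')$, then
\[
(x,y)\,R_0\,(x,x)\,R_1\,(x',x')\,R_0\,(x',y').
\]
So $\Eq(fs_1)=R_0R_1R_0=R_0\vee R_1$. Extend the square by identities to an $n$-cube. This cube is distributive, since $\{\Delta,R_0\wedge R_1,R_0,R_1,R_0\vee R_1\}$ is a distributive lattice.

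By Lemma~\ref{lem:lift}(1), $\Eq(s_1)\to\Eq(t_1)$ is a regular epimorphism. Thus any $b\,T\,b'$ and $b\,T\,b''$ lift to $x\,S\,x'$ and $x\,S\,x''$ with the same $x$. Then $x'Sx''$, so $b'\,T\,b''$.
\end{proof}

So without the Goursat axiom, distributivity is not sufficient. It need not be necessary either.

\begin{example}\label{ex:dot}
In $\Set$, let $V=\mathbb{F}_2^2$ and $X=V\times V$. Let the three arrows out of $X$ send $(a,b)$ to $a$, to $b$, and to the dot product $a\cdot b$. Let $F_J$ be a singleton for $|J|\geq2$.

By Lemma~\ref{lem:lift}(1), this cube induces a $3^3$-diagram as soon as squares in the three sets $F_{\{i\}}$ lift to $X$; smaller families extend to squares by repeating entries. A square $(a_{st})$ in $F_{\{0\}}$ lifts to $((a_{st},0))$, and similarly for $F_{\{1\}}$. A square $(c_{st})$ in $F_{\{2\}}$ lifts to $((e_s,b_t))$, where $e_0$, $e_1$ is the standard basis and $b_t=(c_{0t},c_{1t})$. However,
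\[
R_2\vee(R_0\wedge R_1)=R_2\neq\nabla=(R_2\vee R_0)\wedge(R_2\vee R_1).
\]
\end{example}

In view of Theorem~\ref{thm:ext}, one may still hope for some criterion valid in all regular categories, perhaps involving the equations $STS=TST$ in the generated lattice. For $n=2$ there is one: by~\eqref{eq:image} and Lemma~\ref{lem:lift}(1), a cube of quotients induces a $3^2$-diagram if and only if $R_0R_1R_0=R_0\vee R_1=R_1R_0R_1$. For $n\geq3$ there is none.

\begin{theorem}[No relational criterion in general]\label{thm:nogo}
Let $n\geq3$. There are finite sets $X$ and $X'$, with $n$-tuples of equivalence relations $(R_i)$ and $(R'_i)$, such that:
\begin{enumerate}
\item both tuples are distributive, and $STS=TST$ throughout the lattices they generate;
\item the two tuples satisfy the same equations between terms built from meets, composites, opposites, and joins of equivalence relations;
\item $(R_i)$ induces a $3^n$-diagram, while $(R_i')$ does not.
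\end{enumerate}
\end{theorem}
\begin{proof}
It suffices to treat $n=3$, since we may then add copies of $\Delta$.

Let $P=\{0,1\}\times\{0,1\}\times\{1,\dots,5\}$. We say that the \emph{point} $(r,c,z)$ has \emph{row} $r$, \emph{column} $c$ and \emph{cell} $(r,c)$. A \emph{block} is a subset of $P$ which omits exactly one point of each cell. Let $\B$ be the set of all blocks. Let $\B'$ consist of the blocks which do not contain the whole of the four-point set $Q=\{0,1\}\times\{0,1\}\times\{1\}$. Both $\B$ and $\B'$ have these properties:
\begin{itemize}
\item[(B1)] any three points lie in a common block;
\item[(B2)] any two blocks have a common point in each cell.
\end{itemize}
For (B1) in $\B'$, note that three points miss some cell, and omit the point of $Q$ in that cell. In $\B$, any four points lie in a common block.

Let $X$ be the set of \emph{flags} $(p,B)$ with $p\in B\in\B$, and let $X'\subseteq X$ consist of those with $B\in\B'$. On $P$ we have the distributive lattice of equivalence relations
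\[
\Lambda=\{\Delta,\ \row\wedge\col,\ \row,\ \col,\ \nabla\},
\]
where $\row$ and $\col$ mean ``same row'' and ``same column''. For $\alpha\in\Lambda$, let $\alpha^\sharp$ relate two flags when their points are $\alpha$-related. Let $\alpha^\flat$ relate them when, in addition, their blocks are equal. On each of $X$ and $X'$, we take the triple
\[
(\row^\flat,\ \col^\flat,\ \Delta^\sharp).
\]

(1) We show that these ten relations form a copy of the distributive lattice $\Lambda\times\{\flat<\sharp\}$. Meets are clearly computed componentwise. Since every block meets every cell, we have
\[
\alpha^\flat\beta^\flat=(\alpha\vee\beta)^\flat,\qquad\alpha^\sharp\beta^\sharp=(\alpha\vee\beta)^\sharp,
\]
and also $\alpha^\flat\beta^\sharp=\beta^\sharp\alpha^\flat=(\alpha\vee\beta)^\sharp$ unless $\beta=\Delta\neq\alpha$. In that remaining case, (B1) gives $\Delta^\sharp\alpha^\flat\Delta^\sharp=\alpha^\sharp$, and (B2) gives $\alpha^\flat\Delta^\sharp\alpha^\flat=\alpha^\sharp$. So joins are computed componentwise, and $S\vee T=STS=TST$ throughout.

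(2) On finite sets, a join of equivalence relations is a sufficiently long composite, so we may disregard joins. Call the following conditions on flags $(p,B)$ and $(p',B')$ \emph{basic}:
\[
p=p',\quad B=B',\quad p\ \row\ p',\quad p\ \col\ p',\quad p\in B',\quad p'\in B.
\]
We claim that each term is defined, in $X$ and in $X'$, by one and the same conjunction of basic conditions. This is clear for the generators and is preserved by meets and opposites.

A composite asks for a flag $(q,C)$ satisfying some basic conditions with $(p,B)$ and some with $(p',B')$. First we eliminate $C$. If one of the conditions is $C=B$ or $C=B'$, we substitute. Otherwise $C$ is only required to contain some of $p$, $q$, $p'$, and by (B1) these requirements can be dropped.

Next we eliminate $q$. If one of the conditions is $q=p$ or $q=p'$, we substitute. Otherwise $q$ is only required to lie in some of $B$, $B'$, and to share its row or column with some of $p$, $p'$. By (B2), such a $q$ exists as soon as the requirements on its row and column are consistent. Consistency is expressed by $p\ \row\ p'$, by $p\ \col\ p'$, by both, or by no condition. The procedure is the same for $X$ and $X'$, which proves the claim.

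Thus the value of a term in $X'$ is the restriction of its value in $X$. So an equation which holds in $X$ holds in $X'$. Conversely, suppose an equation fails in $X$ at the flags $(p,B)$ and $(p',B')$. Permutations of $P$ which preserve every cell act on $X$ and preserve the basic conditions. Choose one such that the image of $B$ omits $(0,0,1)$ and the image of $B'$ omits $(1,1,1)$. It moves both flags into $X'$, where the equation therefore fails too.

(3) By (1), the cube of quotients of $X$ has
\[
F_{\{0\}}=\B\times\{\text{rows}\},\qquad F_{\{1\}}=\B\times\{\text{columns}\},\qquad F_{\{2\}}=P,
\]
while $F_{\{0,1\}}=\B$, $F_{\{0,2\}}=\{\text{rows}\}$ and $F_{\{1,2\}}=\{\text{columns}\}$. The same holds for $X'$, with $\B'$ in place of $\B$. We apply Lemma~\ref{lem:lift}(1). For $I=\emptyset$ its condition is clear. For $I=\{i\}$ it amounts, by~\eqref{eq:image}, to $R_JR_iR_J=R_J\vee R_i$, which holds by (1). It remains to lift squares.

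A square in $F_{\{0\}}$ has the form $((B_s,r_t))_{s,t}$. By (B2), we can choose points $p_t\in B_0\cap B_1$ in row $r_t$ and column $0$. Then $((p_t,B_s))_{s,t}$ is a lift. The case of $F_{\{1\}}$ is symmetric.

A square in $F_{\{2\}}=P$ lifts precisely when its four points lie in a common block. In $\B$ this is always so. In $\B'$ it fails for the square formed by the points of $Q$.
\end{proof}

\section{The \texorpdfstring{$3^n$}{3n}-Lemma in normal categories}\label{sec:normal}

For short exact sequences, no analogue of the Goursat axiom is needed. Let $\X$ be a \defn{normal} category~\cite{ZJ}: a pointed regular category in which every regular epimorphism is the cokernel of its kernel. We write $\NSub(X)$ for the poset of \defn{normal subobjects} of $X$, that is, of kernels. It has finite meets. Each $M\in\NSub(X)$ is the kernel of a regular epimorphism $q_M\colon X\to X/M$.

A \defn{pointed $3^n$-diagram} is a commutative grid $(E_{I,J})$ whose lines
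\[
E_{I\cup k,J}\to E_{I,J}\to E_{I,J\cup k}
\]
are short exact sequences~\cite{Bourn2001,SVdL}. A tuple $(K_i)$ in $\NSub(X)$ \defn{induces} one when there is such a diagram with $E_{\emptyset,\emptyset}=X$ and $E_{\{i\},\emptyset}=K_i$.

The diagram is recovered from its cube $F_J=E_{\emptyset,J}$ by the formula
\begin{equation}\label{eq:kerseq}
E_{I,J}=\bigwedge_{i\in I}\Ker(F_J\to F_{J\cup i}).
\end{equation}
Conversely, \eqref{eq:kerseq} defines a grid for any cube $F$. Put $K_i=\Ker(f_{\{i\}})$, so that $E_{I,\emptyset}=K^I$. As in Lemma~\ref{lem:lift}(1), this grid is a pointed $3^n$-diagram if and only if
\begin{equation}\label{eq:onto}
f_J(K^I)=E_{I,J}\qquad\text{for all disjoint $I$ and $J$.}
\end{equation}

\begin{lemma}\label{lem:join}
Let $f\colon X\to Y$ be a morphism in a normal category.
\begin{enumerate}
\item Let $A\leq C$ be subobjects of $X$ with $f(A)=f(C)$. Any normal subobject of $X$ which contains $A$ and $C\wedge\Ker(f)$ contains $C$.
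\item If $N\leq X$ and $f(N)\leq Y$ are normal, then $f^{-1}f(N)=\Ker(f)\vee N$ in $\NSub(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Z$ be such a normal subobject. The morphism $C\to f(C)$ is the cokernel of $C\wedge\Ker(f)$. So the restriction of $q_Z$ to $C$ factors through some $h\colon f(C)\to X/Z$. The composite of $h$ with the epimorphism $A\to f(A)=f(C)$ is zero. Hence $h=0$ and $C\leq Z$.

(2) The subobject $C=f^{-1}f(N)$ is normal and contains $\Ker(f)$ and $N$. Apply (1) with $A=N$.
\end{proof}

\begin{theorem}[$3^n$-Lemma]\label{thm:normal}
For a tuple $(K_i)_{i\in[n]}$ of normal subobjects of an object $X$ in a normal category, the following conditions are equivalent:
\begin{tfae}
\item $(K_i)$ induces a pointed $3^n$-diagram;
\item $(K_i)$ is distributive in $\NSub(X)$, and the image of $K^I$ in $X/K_J$ is normal for all disjoint $I$ and $J$.
\end{tfae}
\end{theorem}
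\begin{proof}
Assume (ii) and put $F_J=X/K_J$. By distributivity and Lemma~\ref{lem:join}(2),
\[
f_J^{-1}(E_{I,J})=\bigwedge_{i\in I}(K_J\vee K_i)=K_J\vee K^I=f_J^{-1}f_J(K^I).
\]
Taking images along $f_J$ gives~\eqref{eq:onto}.

Assume (i). By~\eqref{eq:kerseq} and~\eqref{eq:onto}, each $f_J(K^I)$ is normal. For $i\notin J$, Lemma~\ref{lem:join}(2) gives
\[
\Ker(f_{J\cup i})=f_J^{-1}f_J(K_i)=\Ker(f_J)\vee K_i.
\]
So each join $K_J$ exists and equals $\Ker(f_J)$. It remains to prove distributivity.

We check the hypothesis of Lemma~\ref{lem:normalform} by induction on the size of the up-set $U$. For $U=\emptyset$ we have $\tau(U)\leq K_\emptyset=0$. Otherwise, let $I$ be minimal in $U$, and put $V=U\setminus\{I\}$ and $J=\bar I$. Then
\[
\tau(V)=\tau(U)\wedge\Ker(f_J)\qquad\text{and}\qquad K^I\leq\tau(U).
\]
For each $i\in I$, the set $I\setminus\{i\}$ is not in $U$, so $\tau(U)\leq K_{J\cup i}$. Hence
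\[
f_J(\tau(U))\leq E_{I,J}=f_J(K^I).
\]
Lemma~\ref{lem:join}(1), with $A=K^I$ and $C=\tau(U)$, now gives $\tau(U)=\tau(V)\vee K^I$. This completes the induction.
\end{proof}

\begin{corollary}\label{cor:ideal}
Let $\X$ be a normal category in which images of normal subobjects along regular epimorphisms are normal; for instance, a semi-abelian or an ideal determined category~\cite{JMTU}. Then $(K_i)_{i\in[n]}$ induces a pointed $3^n$-diagram if and only if
\[
\bigvee_{|I|=k}\ \bigwedge_{i\in I}K_i=\bigwedge_{|J|=n-k+1}\ \bigvee_{j\in J}K_j\qquad\text{for $k=2,\dots,n-1$.}
\]
If $\NSub(X)$ is not distributive, then no smaller number of lattice equations characterises these tuples.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:join}(2), $\NSub(X)$ is a lattice with $M\vee N=q_M^{-1}q_M(N)$. Let $M\leq Z$. Then $Z=q_M^{-1}q_M(Z)$, so $q_M(Z\wedge N)=q_M(Z)\wedge q_M(N)$ by pullback-stability of images. Applying $q_M^{-1}$ gives $M\vee(Z\wedge N)=Z\wedge(M\vee N)$. So $\NSub(X)$ is modular, and Theorems~\ref{thm:normal}, \ref{thm:upper} and~\ref{thm:lower} apply.
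\end{proof}

\begin{example}
The normality clause in Theorem~\ref{thm:normal} cannot be dropped. In the normal category of torsion-free abelian groups, let $K_0$ and $K_1$ be the subgroups of $\mathbb{Z}^2$ generated by $(1,1)$ and $(1,-1)$. They form a distributive pair of normal subobjects. The image of $K_0$ in $\mathbb{Z}^2/K_1\cong\mathbb{Z}$ is $2\mathbb{Z}$, which is not a kernel in this category.
\end{example}

\begin{example}
Let $X$ be a two-dimensional vector space and $2\leq k\leq n-1$. Take three distinct lines in $X$, together with $k-2$ copies of $X$ and $n-k-1$ copies of $0$. Then $\sigma_l=\tau_l=X$ for $l<k$ and $\sigma_l=\tau_l=0$ for $l>k$, whereas $\sigma_k=0$ and $\tau_k=X$. So each equation of Corollary~\ref{cor:ideal} can fail on its own, already for vector spaces.
\end{example}

\section{Final remarks}\label{sec:final}

\subsection{Pointed versus denormalised diagrams}
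In a semi-abelian category the two kinds of $3^n$-diagram are equivalent~\cite{SVdL}. In general they behave differently. A pointed $3^n$-diagram in a normal category always gives a distributive tuple, while Example~\ref{ex:dot} shows that a denormalised one need not. The objects $K^I$ all lie inside $X$. Their denormalised counterparts lie in $X^{2^{|I|}}$, and by Theorem~\ref{thm:nogo} they carry information that the relations generated by $(R_i)$ do not record.

\subsection{Other contexts}
The closing remarks of~\cite{SVdL} also mention star-regular categories~\cite{GJR}, relative homological categories~\cite{TJ} and the partial Mal'tsev settings of~\cite{BM}. These are not treated here. The results of Section~\ref{sec:lattices} involve no category theory, so they apply to any version of the $3^n$-Lemma whose criterion is distributivity in a modular lattice.

\end{document}
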